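\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\pnum}[1]{\textup{(}#1\textup{)}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title[Integer derivatives on a geometric progression]
{Entire functions with integer derivatives on a geometric progression}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a transcendental entire function whose derivatives of order
less than $s$ are integers at $1,q,q^2,\ldots$.
We prove that $\limsup \log|f|_r/(\log r)^2\geq (s/4-\sqrt s)/\log q$,
and that the best constant in this problem of Gel'fond is asymptotic to $s/4$.
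We find the best constant exactly when the number of derivatives at $q^n$
tends to infinity regularly with $n$.
When all derivatives are integers, the sharp bound is
$\limsup \log\log|f|_r/(\log r)^2\geq 4/(\pi^2\log q)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

P\'olya's theorem on integer-valued entire functions has a multiplicative
counterpart, found by Gel'fond \cite{gelfond-1933} in 1933.
Fix an integer $q\geq2$ and write $|f|_r=\max_{|z|\leq r}|f(z)|$.

\begin{theorem*}[Gel'fond]
An entire function $f$ is a polynomial provided that
\begin{enumerate}
\item[\pnum{i}] $f(q^n)\in\ZZ$ for all $n\geq0$, and
\item[\pnum{ii}] $\displaystyle\limsup_{r\to\infty}
  \frac{\log|f|_r}{(\log r)^2}<\frac1{4\log q}$.
\end{enumerate}
\end{theorem*}

The constant $1/4$ is best possible.
Let $\lambda_s$ be the largest constant that can replace it when
$f,f',\ldots,f^{(s-1)}$ are all required to be integers at the points $q^n$.
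Lower bounds for $\lambda_s$ were studied by Gel'fond \cite{gelfond-1967},
Bundschuh--Shiokawa \cite{bundschuh-shiokawa} and Welter \cite{welter-acta},
and for binary recurrences in place of $q^n$ by B\'ezivin \cite{bezivin}.
Waldschmidt's survey \cite{waldschmidt} lists further references.

The classical method is to show that the divided differences of $f$ vanish
after clearing their denominators.
For $s\geq2$ these denominators contain powers of
$\operatorname{lcm}(q-1,\ldots,q^n-1)=q^{(3/\pi^2+o(1))n^2}$.
With equal multiplicities at all points, the method gives
\begin{equation}\label{eqn:classical}
\lambda_s\geq\frac{s^2}{4s+12(s-1)/\pi^2}=(0.191\ldots+o(1))\,s.
\end{equation}
To our knowledge, every published lower bound likewise falls short of $s/4$
by a fixed proportion as $s\to\infty$.
Our main theorem removes this loss.

\begin{theorem}\label{thm:fixed}
Let $s$ be a positive integer.
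An entire function $f$ is a polynomial provided that
\begin{enumerate}
\item[\pnum{i}] $f^{(\sigma)}(q^n)\in\ZZ$ for all $n\geq0$ and
  $0\leq\sigma<s$, and
\item[\pnum{ii}] $\displaystyle\limsup_{r\to\infty}
  \frac{\log|f|_r}{(\log r)^2}<\frac{s/4-\sqrt s}{\log q}$.
\end{enumerate}
There are uncountably many transcendental entire functions satisfying
\pnum{i} for which the upper limit in \pnum{ii} is at most $s/(4\log q)$.
Thus
\[
s/4-\sqrt s\leq\lambda_s\leq s/4 .
\]
\end{theorem}

The lower bound exceeds \eqref{eqn:classical} for $s\geq300$.
It settles the asymptotic form of the problem, but
it does not determine $\lambda_s$ for any individual $s\geq2$.

The gap closes as soon as the number of derivatives at $q^n$ grows with $n$.
Conditions of this kind were considered by Welter \cite{welter-crelle}.
We say that a function $s\colon[0,\infty)\to[1,\infty)$ has
\emph{index} $\alpha\geq0$ if it is nondecreasing and
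$s(ux)/s(x)\to u^\alpha$ as $x\to\infty$, for every $u>0$. Put
\[
\Theta_\alpha:=\frac{(\alpha+1)^\alpha}{(\alpha+2)^{\alpha+2}}.
\]
For instance $\log\log(x+16)$ has index $0$, and $\Theta_0=1/4$.

\begin{theorem}\label{thm:growing}
Let $s$ be an unbounded function of index $\alpha$.
If $f$ is a transcendental entire function with
$f^{(\sigma)}(q^n)\in\ZZ$ for all $n\geq0$ and $0\leq\sigma<s(n)$, then
\[
\limsup_{r\to\infty}\frac{\log|f|_r}{s(\log_q r)(\log r)^2}
\geq\frac{\Theta_\alpha}{\log q}.
\]
Equality holds for uncountably many such functions.
\end{theorem}

Finally, one may require every derivative to be an integer.
At the rational integers this problem goes back to Straus and
Fridman (cf.\ \cite{fridman}, \cite{sato}, \cite{waldschmidt}).
On a geometric progression it has the following answer.

\begin{theorem}\label{thm:all}
If $f$ is a transcendental entire function with
$f^{(\sigma)}(q^n)\in\ZZ$ for all $n,\sigma\geq0$, then
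\[
\limsup_{r\to\infty}\frac{\log\log|f|_r}{(\log r)^2}\geq\frac4{\pi^2\log q}.
\]
Equality holds for uncountably many such functions.
\end{theorem}

\subsection{Outline of the paper}

After some background in \S\ref{sec:background}, we prove two general
facts in \S\ref{sec:counting}.
The first bounds the number of entire functions of given growth which
have integer derivatives along a sequence of nodes.
It adapts a counting argument that Perelli and Zannier
\cite{perelli-zannier} used for congruence-preserving sequences
(see also \cite{delaygue-rivoal}), with the Schwarz lemma in place of
their congruences.
The second constructs such functions by choosing the coefficients of an
interpolation series one at a time, a standard device (cf.\ \cite{sato}).

In \S\ref{sec:asymptotics} we choose the nodes and compute the relevant
asymptotics. The constant $4/\pi^2$ arises there from multiplicities
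distributed like a cosine.

The theorems are proved in \S\ref{sec:proofs}, for a class of sequences
which includes the Fibonacci numbers as well as $q^n$.
We give up a small proportion of the derivatives and use the counting bound to
show that $f$ satisfies a linear differential equation with polynomial
coefficients. The denominators responsible for \eqref{eqn:classical} never
appear. The idea of deducing a differential equation from the integrality
of derivatives is found in work of Straus and Cayford
(cf.\ \cite{cayford}, \cite{cayford-straus}).

In \S\ref{sec:qdifference} we return to a fixed $s$ and show that $s/4$
is exactly the constant below which $f$ must satisfy a linear
$q$-difference equation.

\subsection*{Notation}
We write $\NN=\{0,1,2,\ldots\}$, $[\,\cdot\,]$ for the floor function,
$\log_q$ for the logarithm to base $q$, $x_+=\max(x,0)$, and
$\log_q^+x=\log_q\max(x,1)$.
The order of a nonconstant entire function $f$ is
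$\limsup\log\log|f|_r/\log r$; constants have order zero.
We often use Cauchy's inequality in the form
$|f^{(k)}|_r\leq k!\,|f|_{r+1}$.

\section{Background from interpolation and differential equations}
\label{sec:background}

A \emph{sequence of nodes} is a sequence of integers $y_0,y_1,\ldots$,
with repetitions allowed. For $m\in\NN$ and an entire function $g$, put
\[
\sigma_m:=\#\{k<m: y_k=y_m\},\qquad
L_m(g):=g^{(\sigma_m)}(y_m),\qquad
\Pi_m(z):=\prod_{k<m}(z-y_k).
\]
The quotient $g/\Pi_m$ is entire exactly when
$L_0(g)=\cdots=L_{m-1}(g)=0$. We also put
\begin{equation}\label{eqn:weight}
w_m:=|L_m(\Pi_m)|
=\sigma_m!\prod_{\substack{k<m\\ y_k\neq y_m}}|y_m-y_k|\geq1 .
\end{equation}
We call $g$ \emph{integral} on the nodes if $L_m(g)\in\ZZ$ for all $m$.
By Leibniz's rule, the integral functions form a $\ZZ[z]$-module.

\begin{lemma}\label{lemma:schwarz}
Suppose that $L_0(g)=\cdots=L_{m-1}(g)=0$, and let $r>0$ satisfy
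$r\geq2\max_{k\leq m}|y_k|$. Then
\[
|g/\Pi_m|_r\leq(2/r)^m|g|_r
\qquad\text{and}\qquad
|L_m(g)|\leq w_m(2/r)^m|g|_r .
\]
\end{lemma}

\begin{proof}
On $|z|=r$ we have $|\Pi_m(z)|\geq(r/2)^m$, so the maximum principle gives
the first bound. The second follows from
$|L_m(g)|=w_m|(g/\Pi_m)(y_m)|$.
\end{proof}

The next two lemmas are classical, and we include their short proofs.

\begin{lemma}\label{lemma:ode}
Let $f$ be an entire function satisfying a nontrivial homogeneous linear
differential equation with polynomial coefficients.
Then $f$ has finite order. If its order is zero, then $f$ is a polynomial.
\end{lemma}

\begin{proof}
We may assume $f\neq0$, so the equation has some order $k\geq1$.
The vector $Y=(f,\ldots,f^{(k-1)})$ satisfies $Y'=A(z)Y$ with $A$ rational,
so $\|A(z)\|\leq|z|^C$ for large $|z|$.
Gronwall's inequality along rays gives $\log|f|_r=O(r^{C+1})$.

The Taylor coefficients $a_m$ of $f$ satisfy a recurrence
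$\sum_{i=0}^dp_i(m)a_{m+i}=0$ for large $m$, with polynomials $p_i$ and
$p_0\neq0$. Put $A_m=\max(|a_m|,\ldots,|a_{m+d}|)$.
For some $C>0$ and all large $m$ we have $A_m\leq m^CA_{m+1}$.
Hence $A_l\leq m!^CA_m$ whenever $l$ is large and $m\geq l$.
If $f$ has order zero, Cauchy's inequality on the circle of radius $m^{C+1}$
gives $|a_m|\leq e^mm^{-(C+1)m}$ for large $m$.
Then $m!^CA_m\to0$, so $A_l=0$ for all large $l$.
\end{proof}

\begin{lemma}[Straus \cite{straus}]\label{lemma:straus}
Let $x_0,\ldots,x_{k-1}$ be distinct integers.
An entire function $f$ of order less than $k$ whose derivatives of all
orders $\sigma\geq0$ are integers at these points is a polynomial.
\end{lemma}

\begin{proof}
Let the nodes run through $x_0,\ldots,x_{k-1}$ periodically.
The divided differences of $f$ are
\[
c_m=\frac1{2\pi i}\int_{|z|=r}\frac{f(z)}{\Pi_{m+1}(z)}\,dz
\qquad(r\text{ large}),
\]
and by Newton's interpolation formula $f-\sum_{l<m}c_l\Pi_l$ is divisible
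by $\Pi_m$.

Each $x_i$ is a root of $\Pi_{m+1}$ of multiplicity
$T_i\leq T:=[m/k]+1$. The residue at $x_j$ is the coefficient of
$u^{T_j-1}$ in $f(x_j+u)\prod_{i\neq j}(x_j-x_i+u)^{-T_i}$.
It follows that $T!\,V^{2T}c_m\in\ZZ$, where $V=\prod_{i<j}|x_i-x_j|$.
Choose $0<\beta<k$ with $|f|_r\leq\exp(r^\beta)$ for large $r$, and take
$r=m^{1/\beta}$. Then
\[
|T!\,V^{2T}c_m|\leq\exp\{(1/k-1/\beta)\,m\log m+O(m)\},
\]
so $c_m=0$ for large $m$. The difference between $f$ and the polynomial
$\sum_lc_l\Pi_l$ then vanishes to infinite order at $x_0$.
\end{proof}

\section{Integral functions of bounded growth}\label{sec:counting}

Given a sequence of nodes, put $b_0:=0$ and $b_m:=\frac1m\log_qw_m$ for
$m\geq1$. We call the sequence \emph{regular} if
\begin{enumerate}
\item[(R1)] $b_m\to\infty$,
\item[(R2)] $\max_{k\leq m}\log_q^+|y_k|\leq(1+o(1))b_m$, and
\item[(R3)] for some $\eta>0$ and all large $m$, at least $\eta m$ of the
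indices $k<m$ satisfy $\log_q^+|y_k|\leq b_m/2$.
\end{enumerate}
In this section we fix a regular sequence, and $q$ may be any real number
greater than $1$.

\begin{lemma}\label{lemma:decay}
Let $0<\varepsilon\leq1/2$. There is an $m_0$ such that
\[
|\Pi_m|_{q^\rho}\leq2^{-m}w_m
\qquad\text{whenever $m\geq m_0$ and $\rho\leq(1-\varepsilon)b_m$.}
\]
\end{lemma}

\begin{proof}
For $|z|\leq q^\rho$ we have $|z-y_k|\leq2\max(q^\rho,|y_k|)$.
By (R3), at least $\eta m$ factors of $\Pi_m(z)$ are at most
$2q^{(1-\varepsilon)b_m}$ in absolute value.
By (R2), the others are at most $2q^{(1+o(1))b_m}$.
Therefore $|\Pi_m|_{q^\rho}\leq2^mq^{-(\eta\varepsilon-o(1))mb_m}w_m$,
and (R1) finishes the proof.
\end{proof}

\subsection{An upper bound for the number of integral functions}

A sequence of real numbers $\rho_m\geq0$ is \emph{admissible} if
$\rho_m\to\infty$ and $q^{\rho_m}\geq2\max_{k\leq m}|y_k|$ for all $m$.
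For such a sequence define the norms
\begin{equation}\label{eqn:norm}
B_m(g):=w_m\,(2q^{-\rho_m})^m\,|g|_{q^{\rho_m}} .
\end{equation}

\begin{proposition}\label{prop:count}
Let $\mathcal G$ be a set of integral functions.
Suppose that $B_m(g)\leq\beta_m$ for all $g\in\mathcal G$ and $m\in\NN$,
where $\beta_m\geq0$, and that $\beta_m<1/2$ for $m\geq m_1$. Then
\[
\#\mathcal G\leq\prod_{m<m_1}(1+2\beta_m).
\]
\end{proposition}

\begin{proof}
Suppose that $L_0,\ldots,L_{m-1}$ agree on $g_1,g_2\in\mathcal G$.
Lemma~\ref{lemma:schwarz} gives
\begin{equation}\label{eqn:step}
|L_m(g_1)-L_m(g_2)|\leq B_m(g_1-g_2)\leq2\beta_m .
\end{equation}
So once $L_0(g),\ldots,L_{m-1}(g)$ are given, the integer $L_m(g)$ has at most
$1+2\beta_m$ possible values.
It remains to show that $g\in\mathcal G$ is determined by
$L_0(g),\ldots,L_{m_1-1}(g)$.

If these numbers agree for $g_1$ and $g_2$, then \eqref{eqn:step} and
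induction give $L_m(g_1-g_2)=0$ for all $m$.
For fixed $z$ and large $m$, Lemmas~\ref{lemma:schwarz}
and~\ref{lemma:decay} now give
\[
|g_1(z)-g_2(z)|\leq2\beta_m\,|\Pi_m(z)|/w_m\leq2^{-m}.
\]
Hence $g_1=g_2$.
\end{proof}

\subsection{Construction of integral functions}

By Lemma~\ref{lemma:decay}, the series
\[
\Phi(r):=\sum_{m\geq0}|\Pi_m|_r/w_m
\]
converges for every $r>0$.

\begin{proposition}\label{prop:construct}
There are uncountably many transcendental integral functions $f$ with
$|f|_r\leq\Phi(r)$ for all $r$, and with pairwise distinct sequences
$(L_m(f))_{m\geq0}$.
\end{proposition}

\begin{proof}
For real numbers $\xi_m\in[-1,1)$, the series
$f=\sum_m\xi_m\Pi_m/L_m(\Pi_m)$ converges locally uniformly,
and $|f|_r\leq\Phi(r)$. We have
\[
L_m(f)=\xi_m+\sum_{k<m}\xi_k\frac{L_m(\Pi_k)}{L_k(\Pi_k)} .
\]
Given $\xi_0,\ldots,\xi_{m-1}$, exactly two values of $\xi_m$ make this
an integer. We obtain uncountably many integral functions with distinct
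sequences $(L_m(f))$.
Only countably many are polynomials, because a polynomial of degree at most
$d$ is determined by the values of $L_0,\ldots,L_d$.
\end{proof}

\section{Asymptotic formulas for two sequences of nodes}
\label{sec:asymptotics}

In this section and the next, $q>1$ is real and $x_0,x_1,\ldots$ are
integers such that, for some constant $C_0$,
\begin{equation}\label{eqn:lacunary}
|x_j|\leq C_0q^j\quad(j\geq0),\qquad
|x_j-x_k|\geq C_0^{-1}q^j\quad(j>k\geq0).
\end{equation}
Examples are $x_n=q^n$ for an integer $q\geq2$, and the Fibonacci numbers
$1,2,3,5,\ldots$ with $q$ the golden ratio.
From \eqref{eqn:lacunary} we get
\begin{equation}\label{eqn:distance}
\log_q|x_j-x_k|=\max(j,k)+O(1)\qquad(j\neq k).
\end{equation}

\subsection{Finitely many derivatives at each point}

Let $s$ be a function of index $\alpha$, possibly constant, and put
$\gamma:=1/(\alpha+1)$.
Since $s$ is monotone, the convergence $s(ux)/s(x)\to u^\alpha$ is uniform for
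$u$ in compact subsets of $(0,\infty)$.
Since $s(2x)=O(s(x))$, the function $s$ is bounded by a power of $x$ for large
$x$.

Let $t_n\in\NN$ satisfy $t_n\sim s(n)$.
Take as nodes $t_0$ copies of $x_0$, then $t_1$ copies of $x_1$, and so on.
An entire function $g$ is integral on these nodes exactly when
$g^{(\sigma)}(x_n)\in\ZZ$ for all $n$ and $0\leq\sigma<t_n$.
Define the nondecreasing function $n(m)$ by $y_m=x_{n(m)}$.

\begin{proposition}\label{prop:lex}
This sequence of nodes is regular, and
\begin{equation}\label{eqn:lex}
b_m\sim n(m),\qquad m\sim\gamma\,n(m)\,s(n(m)).
\end{equation}
Moreover $n([uN])/n(N)\to u^\gamma$ as $N\to\infty$, for every $u>0$.
\end{proposition}

\begin{proof}
By dominated convergence,
\[
\sum_{k<n}t_k\sim n\,s(n)\int_0^1\frac{s([un])}{s(n)}\,du
\sim\gamma\,n\,s(n).
\]
Write $n=n(m)$. Then $m=\sum_{k<n}t_k+\sigma_m$ with
$\sigma_m<t_n=o(m)$, which gives the second formula in \eqref{eqn:lex}.
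By \eqref{eqn:weight} and \eqref{eqn:distance},
\[
\log_qw_m=\log_q\sigma_m!+(m-\sigma_m)(n+O(1)).
\]
Here $\log\sigma_m!=O(s(n)\log n)=o(m)$, which gives the first formula.

Conditions (R1) and (R2) follow from \eqref{eqn:lex} and
\eqref{eqn:lacunary}.
For (R3), the copies of the points $x_k$ with $k\leq n/3$ make up a proportion
$3^{-\alpha-1}+o(1)$ of the first $m$ nodes.
Finally, $F(x)=x\,s(x)$ is increasing and $F(vx)/F(x)\to v^{\alpha+1}$.
Since $F(n([uN]))/F(n(N))\to u$ by \eqref{eqn:lex}, the last assertion follows.
\end{proof}

\subsection{All derivatives at each point}

Here every $x_j$ must be repeated infinitely often, and the order of the
nodes matters. For $j\in\NN$ put
\[
\phi_j(a):=q^{a^2}\cos(j/a)\qquad(a>2j/\pi).
\]
This function is continuous and strictly increasing, and its range contains
$(1,\infty)$. For $\sigma\in\NN$ let $a(j,\sigma)$ be the solution of
$\phi_j(a)=\sigma+2$.

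Only finitely many pairs $(j,\sigma)$ have $a(j,\sigma)$ below a given bound.
List the pairs in nondecreasing order of $a(j,\sigma)$, starting from
position $0$. If $(j,\sigma)$ is in position $m$, put $y_m:=x_j$.
Then $\sigma_m=\sigma$.
So $g$ is integral on these nodes exactly when
$g^{(\sigma)}(x_j)\in\ZZ$ for all $j,\sigma\in\NN$.

\begin{proposition}\label{prop:cos}
This sequence of nodes is regular, and
\begin{equation}\label{eqn:cos}
\log_qm\sim\frac4{\pi^2}\,b_m^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $(j,\sigma)$ be in position $m$, and put $a=a(j,\sigma)$ and
$Q=q^{a^2}$. Then $a\to\infty$ with $m$, and $j<\pi a/2$.
Let $T_k$ be the number of copies of $x_k$ among $y_0,\ldots,y_{m-1}$.
By construction,
\[
T_k=Q\cos(k/a)+O(1)\quad(k<\pi a/2),\qquad T_k=0\quad(k\geq\pi a/2).
\]
Comparing the sum with an integral, we find $m=\sum_kT_k=Qa+O(Q)$.

Since $\sigma\leq Q$, we have $\log\sigma!=\sigma\log Q+O(Q)$. Hence
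\[
\log_q\sigma!=Qa^2\cos(j/a)+O(Q).
\]
By \eqref{eqn:distance} and another comparison with an integral,
\[
\sum_{k\neq j}T_k\log_q|x_j-x_k|
=Qa^2\int_0^{\pi/2}\max(j/a,v)\cos v\,dv+O(Qa).
\]
Both estimates are uniform in $j$. For $0\leq u\leq\pi/2$,
\[
\int_0^{\pi/2}\max(u,v)\cos v\,dv
=u\sin u+\Big(\frac\pi2-u\sin u-\cos u\Big)=\frac\pi2-\cos u .
\]
So the dependence on $j$ cancels when the two estimates are added, and
\eqref{eqn:weight} gives $\log_qw_m=\frac\pi2Qa^2+O(Qa)$. Therefore
\[
b_m=\frac{\pi a}2+O(1),\qquad\log_qm=a^2+O(\log a).
\]
This proves \eqref{eqn:cos}, (R1) and (R2).
For (R3), the points $x_k$ with $k\leq a/2$ satisfy
$\log_q^+|x_k|\leq b_m/2$ for large $m$, and their copies make up a proportion
$\sin(1/2)+o(1)$ of the first $m$ nodes.
\end{proof}

\section{Proofs of Theorems \ref{thm:fixed}, \ref{thm:growing}
and \ref{thm:all}}\label{sec:proofs}

We prove the three theorems with $q^n$ replaced by any sequence $x_n$
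satisfying \eqref{eqn:lacunary}.
The first two come from the following statement.

\begin{theorem}\label{thm:general}
Let $s$ have index $\alpha$, and let $t_n\in\NN$ satisfy $t_n\sim s(n)$.
Let $\mathcal A$ be the set of entire functions $g$ with
$g^{(\sigma)}(x_n)\in\ZZ$ for all $n$ and $0\leq\sigma<t_n$.
For $g\neq0$ put
\[
\theta(g):=\limsup_{\rho\to\infty}\frac{\log_q|g|_{q^\rho}}{\rho^2s(\rho)} .
\]
\begin{enumerate}
\item[\pnum{a}] If $f_1,\ldots,f_R\in\mathcal A$ are linearly independent
over $\QQ(z)$ and $\theta(f_k)\leq\theta<\Theta_\alpha$ for all $k$, then
\[
R\,(1-\theta/\Theta_\alpha)\leq2\alpha+3 .
\]
\item[\pnum{b}] There are uncountably many transcendental $f\in\mathcal A$
with $\theta(f)\leq\Theta_\alpha$, no two of which have the same values
$f^{(\sigma)}(x_n)$ for all $n$ and $\sigma<t_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the nodes of Proposition~\ref{prop:lex} and the identities
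\begin{equation}\label{eqn:Theta}
\Theta_\alpha=\max_{0\leq u\leq1}\gamma u^{\alpha+1}(1-u),\qquad
\Theta_\alpha(1+\gamma)^{\alpha+2}=\gamma^2 .
\end{equation}

(a) By \eqref{eqn:lacunary}, the sequence $\rho_m=(1+\gamma)n(m)+C$ is
admissible for a large constant $C$.
By \eqref{eqn:lex} and \eqref{eqn:Theta},
\[
\Theta_\alpha\,\rho_m^2s(\rho_m)\sim\gamma\,m\,n(m),\qquad
m(\rho_m-b_m-\log_q2)\sim\gamma\,m\,n(m).
\]
Fix $\delta$ with $0<\delta<1-\theta/\Theta_\alpha$.
From \eqref{eqn:norm} we obtain a constant $C_1$ such that
\begin{equation}\label{eqn:small}
\log_qB_m(f_k)\leq C_1-\delta\gamma\,m\,n(m)
\qquad\text{for all $m$ and $k$.}
\end{equation}

Let $N$ be a large integer, and put
\[
\tau=\frac{\delta\gamma}{2+\gamma}=\frac{\delta}{2\alpha+3},\qquad
D=[\tau N],\qquad h=\tau N\,n(N).
\]
Let $\mathcal G$ be the set of functions
\[
\sum_{k=1}^R\sum_{i=0}^{D-1}c_{ik}z^if_k(z)
\qquad(c_{ik}\in\ZZ,\ 0\leq c_{ik}\leq q^h).
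\]
These functions are integral. They are distinct by linear independence, so
\begin{equation}\label{eqn:lowercount}
\log_q\#\mathcal G\geq RDh=(R\tau^2+o(1))\,N^2n(N).
\end{equation}

By \eqref{eqn:small}, every $g\in\mathcal G$ satisfies
$B_m(g)\leq\beta_m:=RD\,q^{\,h+D\rho_m+C_1-\delta\gamma m\,n(m)}$.
Uniformly in $m$ we have
\begin{equation}\label{eqn:beta}
\log_q(2\beta_m)\leq
\tau\big\{N\,n(N)+\big((1+\gamma)N-(2+\gamma)m\big)\,n(m)\big\}+O(N).
\end{equation}
For $m\geq2N$ the expression in braces is at most $-(2+\gamma)N\,n(N)$,
because $n(m)\geq n(N)$.
So if $N$ is large, then $\beta_m<1/2$ for all $m\geq2N$.

Now let $m=[uN]$ with $0<u<2$.
After division by $N\,n(N)$, the expression in braces is uniformly bounded.
By Proposition~\ref{prop:lex} it tends to
\[
P(u):=1+(1+\gamma)u^\gamma-(2+\gamma)u^{1+\gamma}.
\]
We have $P\geq0$ on $[0,1]$, $P\leq0$ on $[1,2]$, and $\int_0^1P(u)\,du=1$.
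Proposition~\ref{prop:count} and dominated convergence give
\[
\log_q\#\mathcal G\leq\sum_{m<2N}\big(\log_q2+\log_q^+(2\beta_m)\big)
\leq(\tau+o(1))\,N^2n(N).
\]
Comparison with \eqref{eqn:lowercount} yields $R\tau\leq1$, that is,
$R\delta\leq2\alpha+3$. Letting $\delta$ increase to
$1-\theta/\Theta_\alpha$ proves (a).

(b) By Proposition~\ref{prop:construct} it is enough to show that
\[
\log_q\Phi(q^\rho)\leq(\Theta_\alpha+o(1))\rho^2s(\rho).
\]
Let $\rho$ be large. By Lemma~\ref{lemma:decay}, the terms of $\Phi(q^\rho)$
with $b_m\geq2\rho$ have sum at most $1$.
By \eqref{eqn:lex}, the remaining terms have $n:=n(m)\leq3\rho$ and
$m=O(\rho s(\rho))$. Uniformly for these terms,
\begin{align*}
\log_q\big(|\Pi_m|_{q^\rho}/w_m\big)
&\leq m\big(\max(\rho,n)-b_m+O(1)\big)\\
&=\gamma\,n\,s(n)(\rho-n)_++o(\rho^2s(\rho)).
\end{align*}
Put $n=u\rho$. The function $u\,s(u\rho)/s(\rho)$ tends to $u^{\alpha+1}$
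uniformly on $[0,1]$.
By \eqref{eqn:Theta}, the last line is therefore at most
$(\Theta_\alpha+o(1))\rho^2s(\rho)$.
There are $O(\rho s(\rho))$ such terms, so the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The existence statement is Theorem~\ref{thm:general}(b) for the constant
function $s$.

Let $f\neq0$ satisfy (i) and (ii), and put
$\lambda=\log q\cdot\limsup\log|f|_r/(\log r)^2$.
Then $0\leq4\lambda<s-4\sqrt s$.
Let $K$ be the least integer with $K\geq2\sqrt s$, and put $t=s-K+1$.
Then
\[
s-2\sqrt s\leq t\leq s,\qquad t-4\lambda>2\sqrt s .
\]
Apply Theorem~\ref{thm:general}(a) with $t_n=t$ and with the constant function
$t$ in the role of $s$.
The functions $f,f',\ldots,f^{(K-1)}$ lie in $\mathcal A$, and by Cauchy's
inequality we may take $\theta=\lambda/t$. Since
\[
K(1-4\lambda/t)>2\sqrt s\cdot2\sqrt s/s=4>3,
\]
these functions are linearly dependent over $\QQ(z)$.
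As $f$ has order zero, Lemma~\ref{lemma:ode} shows that it is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
The inequality to be proved is $\theta(f)\geq\Theta_\alpha$.
Suppose it fails, and choose an integer $K$ with
$K(1-\theta(f)/\Theta_\alpha)>2\alpha+3$.
Put $t_n=([s(n)]-K)_+$. Since $s$ is unbounded, $t_n\sim s(n)$.

The functions $f,f',\ldots,f^{(K-1)}$ lie in $\mathcal A$, and
$\theta(f^{(k)})\leq\theta(f)$ by Cauchy's inequality.
By Theorem~\ref{thm:general}(a) they are linearly dependent over $\QQ(z)$.
The function $f$ has order zero, because $s$ grows at most like a power.
So $f$ is a polynomial by Lemma~\ref{lemma:ode}, a contradiction.

For the case of equality, apply Theorem~\ref{thm:general}(b) with
$t_n=[s(n)]+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use the nodes of Proposition~\ref{prop:cos}.
Suppose that the inequality fails. Then for some $0<\kappa<4/\pi^2$,
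\[
\log|f|_{q^\rho}\leq q^{\kappa\rho^2}\qquad\text{for all large }\rho .
\]
Choose $\varepsilon>0$ with $\kappa(1+\varepsilon)^2<4/\pi^2$.
By (R1) and (R2), the sequence $\rho_m=(1+\varepsilon)b_m+C$ is admissible
for a large constant $C$.
By \eqref{eqn:cos} we have $\log|f|_{q^{\rho_m}+1}\leq m$ for large $m$.
Cauchy's inequality and (R1) then give a constant $C_1$ with
\[
\log_qB_m(f^{(k)})\leq C_1+\log_qk!-\tfrac12\varepsilon\,m\,b_m
\qquad\text{for all }m,k\in\NN .
\]

For a large integer $K$, let $\mathcal G$ be the set of integral functions
\[
\sum_{i,k=0}^{K-1}c_{ik}z^if^{(k)}(z)
\qquad(c_{ik}\in\ZZ,\ 0\leq c_{ik}\leq q^K).
\]
They satisfy $B_m(g)\leq\beta_m$, where, uniformly in $m$,
\[
\log_q(2\beta_m)=K(1+\varepsilon)b_m-\tfrac12\varepsilon\,m\,b_m+O(K\log K).
\]
If $K$ is large, this is negative for all $m\geq K^{3/2}$.
For $m<K^{3/2}$ it is at most $O(K\log K)$, since then
$b_m=O(\sqrt{\log K})$ by \eqref{eqn:cos}.
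Proposition~\ref{prop:count} gives
\[
\log_q\#\mathcal G=O(K^{5/2}\log K).
\]
There are at least $q^{K^3}$ choices for the coefficients $c_{ik}$, so for
large $K$ two choices give the same function.
Their difference is a nontrivial linear differential equation for $f$.
By Lemma~\ref{lemma:ode}, $f$ has finite order.
By Lemma~\ref{lemma:straus} it is a polynomial, a contradiction.

For the case of equality we bound $\Phi$.
Fix $0<\varepsilon\leq1/2$ and let $\rho$ be large.
By Lemma~\ref{lemma:decay}, the terms of $\Phi(q^\rho)$ with
$(1-\varepsilon)b_m\geq\rho$ have sum at most $1$.
By \eqref{eqn:cos}, the remaining terms have $m\leq m^*$, where
\[
\log_qm^*=\Big(\frac4{\pi^2}+o(1)\Big)\frac{\rho^2}{(1-\varepsilon)^2}.
\]
Each of them is at most $q^{O(m^*\rho)}$, by (R2) and $w_m\geq1$.
Hence $\log\log\Phi(q^\rho)\leq\log m^*+O(\log\rho)$.
Since $\varepsilon$ is arbitrary,
\[
\limsup_{r\to\infty}\frac{\log\log\Phi(r)}{(\log r)^2}\leq\frac4{\pi^2\log q}.
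\]
The functions of Proposition~\ref{prop:construct} therefore give equality.
\end{proof}

\section{A fixed number of derivatives}\label{sec:qdifference}

We return to $x_n=q^n$ with an integer $q\geq2$, and fix a positive integer
$s$. The substitution $z\mapsto qz$ preserves condition (i) of
Theorem~\ref{thm:fixed} and costs no derivatives.
This gives a statement in which the constant $s/4$ is exact.

\begin{proposition}\label{prop:qdifference}
Let $f\neq0$ be an entire function with $f^{(\sigma)}(q^n)\in\ZZ$ for all
$n\geq0$ and $0\leq\sigma<s$, and suppose that
\[
\lambda:=\log q\cdot\limsup_{r\to\infty}\frac{\log|f|_r}{(\log r)^2}<\frac s4 .
\]
Then there are polynomials $p_0,\ldots,p_R\in\ZZ[z]$, with $p_R\neq0$ and
$R\leq3s/(s-4\lambda)$, such that
\begin{equation}\label{eqn:qdifference}
p_0(z)f(z)+p_1(z)f(qz)+\cdots+p_R(z)f(q^Rz)=0 .
\end{equation}
For $\lambda=s/4$ there are uncountably many functions with the same
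integrality property which satisfy no equation of the form
\eqref{eqn:qdifference}, of any order.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:general}(a), with the constant function $s$,
to the functions $f(q^jz)$.
Each lies in $\mathcal A$ and has $\theta=\lambda/s$.
So any family of more than $3s/(s-4\lambda)$ of them is linearly dependent
over $\QQ(z)$, which gives \eqref{eqn:qdifference}.

Conversely, suppose that $f$ satisfies \eqref{eqn:qdifference}.
For large $n$ we have $p_R(q^n)\neq0$.
The derivatives of $f$ of order less than $s$ at $q^{n+R}$ are then
determined by those at $q^n,\ldots,q^{n+R-1}$.
Hence only countably many integer arrays
$(f^{(\sigma)}(q^n))_{n\geq0,\,\sigma<s}$ come from solutions of such
equations.
So all but countably many of the functions in Theorem~\ref{thm:general}(b)
satisfy no such equation. By the first part, they have $\lambda=s/4$.
\end{proof}

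\begin{remark*}
To prove that $\lambda_s=s/4$ for a given $s\geq2$, it remains to exclude
transcendental solutions of \eqref{eqn:qdifference} which have the
integrality property and satisfy $\lambda<s/4$.
We have not been able to do this.
\end{remark*}

\end{document}
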